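# Projective Calabi–Yau models of Siegel threefolds via 64 quadric surfaces

Claude

*Autonomous unpublished manuscript*

## Introduction

In [FS3], Freitag and Salvati Manni gave a criterion for certain Siegel threefolds to have a projective Calabi–Yau model. They made it effective by developing a theory of local Borcherds products. We give a short proof of the criterion and of its effective form that uses no modular forms.

The threefolds are quotients of the complete intersection $\mathcal X\subset\mathbb P^7$ of van Geemen and Nygaard [GN]:

$$\begin{aligned}
Y_0^2&=X_0^2+X_1^2+X_2^2+X_3^2, & Y_1^2&=X_0^2-X_1^2+X_2^2-X_3^2,\\
Y_2^2&=X_0^2+X_1^2-X_2^2-X_3^2, & Y_3^2&=X_0^2-X_1^2-X_2^2+X_3^2.
\end{aligned}$$

Its singularities are 96 nodes. They are the points where two of the $X_j$ vanish and the other two satisfy $X_k^2=\pm X_l^2$. The *standard node* is $\eta=[\sqrt2,0,\sqrt2,0,1,1,0,0]$. Let $\bar{\mathcal G}$ be the finite group of automorphisms of $\mathcal X$ generated by

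$$\begin{aligned}
U_1:&\quad(Y_0,Y_1,Y_3,Y_2,X_0,X_3,X_2,X_1),\\
U_2:&\quad(Y_0,Y_3,Y_2,Y_1,X_0,X_1,X_3,X_2),\\
T:&\quad(Y_0,-\mathrm iY_1,Y_2,-\mathrm iY_3,X_1,X_0,X_3,X_2),\\
J:&\quad\sqrt2\,(X_0,X_1,X_2,X_3,Y_0/2,Y_1/2,Y_2/2,Y_3/2).
\end{aligned}$$

The regular locus of $\mathcal X$ carries a holomorphic three-form $\omega$ without zeros. We denote its stabilizer in $\bar{\mathcal G}$ by $\bar{\mathcal H}$.

A subgroup $G\subset\bar{\mathcal H}$ determines two sets of nodes. A node $a$ lies in $\mathcal A$ if its stabilizer $G_a$ contains a conjugate of

$$\tau:\quad(Y_0,-Y_1,Y_2,-Y_3,X_0,X_1,-X_2,-X_3).$$

It lies in $\mathcal B$ if $G_a$ preserves each of the two rulings of the node. We call a resolution $\tilde{\mathcal X}\to\mathcal X$ *admissible* if it is the blow up over $\mathcal A$, is small over the other nodes, and the action of $G$ extends to it. A divisor *runs non-trivially* into a node if it is not principal in any analytic neighborhood of that node.

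The main result of [FS3] is the following.

**Theorem** (Freitag, Salvati Manni)**.** *Let $G\subset\bar{\mathcal H}$ be such that every node lies in $\mathcal A\cup\mathcal B$. Suppose that for each node outside $\mathcal A$ some $G$-invariant divisor runs non-trivially into it. Then $\mathcal X$ has a projective admissible resolution, and $\mathcal X/G$ has a resolution that is a projective Calabi–Yau manifold.*

This is the precise version, Proposition 6.2 of [FS3]. The introduction of that paper omits the word "invariant", which is needed by Example 2 of its Sect. 7. The proposition is phrased with invariant classes in $\mathrm{Cl}(\mathcal X)\otimes\mathbb Q$. This is equivalent: represent a multiple of the class by a divisor and add up its translates.

The hard part of [FS3] is to decide when the hypothesis holds. There this takes generators of $\mathrm{Cl}(\mathcal X)\otimes\mathbb Q$ coming from Igusa's form $\chi_{35}$ (see [FS2]), an orbit computation for 188 divisors, and local Borcherds products. We use instead 64 smooth quadric surfaces in $\mathcal X$, the *basic surfaces*. Eight of them pass through each node, four in each ruling. We prove the following statement, which contains the theorem above.

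**Main Theorem.** *For a subgroup $G\subset\bar{\mathcal H}$ the following are equivalent.*

1) *There is a projective admissible resolution of $\mathcal X$.*
2) *For each node $a\notin\mathcal A$, some $G$-invariant divisor runs non-trivially into $a$.*
3) *For each node $a\notin\mathcal A$, some $G$-orbit of basic surfaces has more members through $a$ in one ruling than in the other.*

*If these conditions hold, then every node lies in $\mathcal A\cup\mathcal B$, and $\mathcal X/G$ has a resolution that is a projective Calabi–Yau manifold.*

Freitag and Salvati Manni also report in their theorem that 1986 of the 4117 conjugacy classes of subgroups satisfy the hypothesis. We have not repeated this finite enumeration, so the number itself is quoted from [FS3] and is not proved here. We do reprove the local relations on which the enumeration is based (Proposition 1.3). Condition 3) selects exactly the same groups by a test on permutations of 64 letters.

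Several ingredients are known. The local facts in Lemmas 1.1 and 1.2 are classical. The step from 2) to 1) is an equivariant version of Werner's argument ([We], Theorem 3.5). Surfaces that are smooth at nodes are used to obtain projective resolutions in [CM], and invariant divisors are used for this purpose in [Hu]. The linear forms that cut out one family of basic surfaces already appear in Stienstra's map from $\mathcal X$ to the Fermi threefold ([GN]; [CM], Sect. 6). Like [FS3], we resolve the final quotient singularities by the theorem of Bridgeland, King and Reid. The point that we believe to be new is Theorem 2.3: the basic surfaces account for all local classes, and this can be read off from four conics and four lines.

In Sect. 1 we express local classes as intersection numbers. Sect. 2 treats the basic surfaces, and Sect. 3 proves the Main Theorem. The first theorem above needs only Lemma 1.1 and Sect. 3. In Sect. 4 we check by hand the projectivity of the rigid example with Picard number two.

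## 1. The index of a divisor at a node

Let $\hat{\mathcal X}\to\mathcal X$ be the blow up of all nodes. A hat will denote strict transforms. The exceptional divisor $E_a\cong\mathbb P^1\times\mathbb P^1$ over $a$ is the projectivized tangent cone, and its normal bundle is $\mathcal O(-1,-1)$. Its two families of lines are the *rulings* of $a$. Contracting the lines of either ruling gives one of the two small resolutions.

Choose a line $l_a$ in one ruling and a line $l_a'$ in the other. The *index* of a Weil divisor $D$ at $a$ is

$$\operatorname{ind}_a(D)=\hat D\cdot(l_a-l_a').$$

This number does not change if exceptional divisors are added to $\hat D$. We extend it linearly to divisors with rational coefficients. For an automorphism $g$ of $\mathcal X$ we have

$$\operatorname{ind}_{ga}(gD)=\pm\operatorname{ind}_a(D),\tag{1}$$

where the sign is plus if $gl_a$ lies in the ruling of $l_{ga}$, and minus otherwise.

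**1.1 Lemma.** *A divisor $D$ runs non-trivially into $a$ if and only if $\operatorname{ind}_a(D)\ne0$.*

*Proof.* If $D$ is principal near $a$, then some $\hat D+mE_a$ is principal near $E_a$, so the index vanishes.

Conversely, suppose that the index vanishes. Then $L=\mathcal O(\hat D+mE_a)$ is trivial on $E_a$ for a suitable $m$. The obstructions to extending the section $1$ to the successive infinitesimal neighborhoods of $E_a$ lie in the groups $H^1(E_a,\mathcal O(n,n))$, $n\ge1$, which are zero. By the theorem on formal functions, $L$ has a section near $E_a$ that restricts to $1$. Hence $L$ is trivial near $E_a$, and $D$ is principal near $a$. $\square$

If a surface $D\subset\mathcal X$ passes through $a$ and is smooth there, its tangent plane defines a line in $E_a$. We say that $D$ belongs to the ruling of this line.

**1.2 Lemma.** *Such a surface has index $-1$ if it belongs to the ruling of $l_a$, and index $+1$ otherwise. Two such surfaces belong to opposite rulings if their tangent planes are different and have a line in common.*

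*Proof.* Near $E_a$, the surface $\hat D$ is the blow up of the smooth point $a\in D$. So it cuts out on $E_a$ the line in question, with multiplicity one. Two lines of $E_a$ have intersection number $0$ if they are in the same ruling and $1$ otherwise. Both statements follow. $\square$

From now on we write $y_j=Y_j/\sqrt2$. Near $\eta$ we put $X_1=1$. Three of the equations can be solved for $X_0,y_0,y_2$. These become functions of $y_1,y_3,X_2,X_3$ that equal $1$ up to terms of order at least two. The remaining equation is

$$(y_1-y_3)(y_1+y_3)=(X_2-X_3)(X_2+X_3).\tag{2}$$

This already gives the result for which local Borcherds products were introduced, Proposition 5.6 of [FS3]. We include it for comparison and will not need it later. It concerns the reduced divisors

$$\begin{aligned}
D_1^\pm:&\quad X_2-X_3=y_1\pm y_3=0,\\
D_2^\pm:&\quad X_0X_2+X_1X_3=y_0y_1\pm y_2y_3=0,\\
D_3^\pm:&\quad X_0-X_1-X_2-X_3=y_1(X_1+X_3)\pm y_2y_3=0.
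\end{aligned}$$

**1.3 Proposition.** *At $\eta$, the divisors $D_1^+,D_2^-,D_3^-$ have a common index $\varepsilon=\pm1$, and $D_1^-,D_2^+,D_3^+$ have index $-\varepsilon$.*

*Proof.* The two sets $D_j^\pm$ cover the zero set of their first equation, and $y_3\mapsto-y_3$ interchanges them. So both have dimension two at $\eta$. Up to constant factors, the linear parts of their equations are $X_2-X_3,\ y_1\pm y_3$ for $j=1$, and $X_2+X_3,\ y_1\pm y_3$ for $j=2,3$. Hence they are smooth at $\eta$, with the tangent planes defined by these forms. Now apply Lemma 1.2. $\square$

## 2. The basic surfaces

For $0\le m\le3$ put

$$q_m=X_0^2+X_1^2+X_2^2+X_3^2-2X_m^2.$$

Modulo $q_m$, each equation of $\mathcal X$ becomes a product of two linear forms. So the section $q_m=0$ of $\mathcal X$ splits into 16 surfaces, one for each choice of signs:

$$\begin{array}{ll}
q_0=0:&\quad (y_0,y_1,y_2,y_3)=(\pm X_0,\ \pm X_2,\ \pm X_1,\ \pm X_3),\\
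q_1=0:&\quad (y_0,y_1,y_2,y_3)=(\pm X_1,\ \pm\mathrm iX_3,\ \pm X_0,\ \pm\mathrm iX_2),\\
q_2=0:&\quad (y_0,y_1,y_2,y_3)=(\pm X_2,\ \pm X_0,\ \pm\mathrm iX_3,\ \pm\mathrm iX_1),\\
q_3=0:&\quad (y_0,y_1,y_2,y_3)=(\pm X_3,\ \pm\mathrm iX_1,\ \pm\mathrm iX_2,\ \pm X_0).
\end{array}\tag{3}$$

These are the *basic surfaces* of the families $0,1,2,3$. Each is the smooth quadric $q_m=0$ in a $\mathbb P^3$ with coordinates $X_0,\dots,X_3$.

Let $\mathcal W$ be the group generated by $\bar{\mathcal G}$ and all sign changes of the coordinates. The maps $U_1,U_2,T$ permute the $q_m$, and $J$ sends $(q_0,q_1,q_2,q_3)$ to $(-q_0,q_2,q_1,q_3)$. Hence $\mathcal W$ permutes the basic surfaces.

The group $\mathcal W$ is also transitive on the nodes. Indeed, $U_1,U_2,T$ generate all permutations of the $X_j$, and $J$ sends a node with $X=(0,0,1,1)$ to one with $X_0^2=-X_2^2\ne0$.

**2.1 Lemma.** *Eight basic surfaces pass through each node. Their tangent planes are pairwise different, and four belong to each ruling. At $\eta$ they are the surfaces*

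$$y=(X_0,\alpha X_2,X_1,\beta X_3)\quad\text{and}\quad y=(X_1,\alpha\mathrm iX_3,X_0,\beta\mathrm iX_2),\qquad\alpha,\beta=\pm1,$$

*of the families $0$ and $1$, and the ruling is determined by $\alpha\beta$.*

*Proof.* It suffices to treat $\eta$. The list follows from (3), and the tangent planes are given by the formulas for $y_1$ and $y_3$. On each plane, $y_1-y_3$ is a non-zero multiple of $X_2-\alpha\beta X_3$. The two values of $\alpha\beta$ therefore give the two families of planes of the cone (2). $\square$

Let $D$ be a divisor with rational coefficients and $\Sigma$ a basic surface. We denote by $D_\Sigma\in\mathrm{Pic}(\Sigma)\otimes\mathbb Q$ the push forward of the class $\hat D|_{\hat\Sigma}$.

**2.2 Lemma.** *Let $C$ be a smooth curve that lies on two different basic surfaces $\Sigma,\Sigma'$. At the nodes $a\in C$ take $l_a=\hat\Sigma\cap E_a$. Then*

$$\sum_{a\in C}\operatorname{ind}_a(D)=D_\Sigma\cdot C-D_{\Sigma'}\cdot C.$$

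*Proof.* At a node $a\in C$ the two tangent planes are different, and both contain the tangent line of $C$. By Lemma 1.2 we may take $l_a'=\hat\Sigma'\cap E_a$. The total transform of $C$ is $\hat C+\sum l_a$ in $\hat\Sigma$, and it is $\hat C+\sum l_a'$ in $\hat\Sigma'$. Intersect both with $\hat D$, use the projection formula, and subtract. $\square$

**2.3 Theorem.** *For every divisor $D$ on $\mathcal X$ there is a rational linear combination $D'$ of basic surfaces such that $\operatorname{ind}_a(D)=\operatorname{ind}_a(D')$ for all nodes $a$.*

*Proof.* Call a divisor $D$ *orthogonal* if $D_\Sigma$ has degree zero for all 64 surfaces $\Sigma$. This degree is the intersection number of $D|_S$ and $\Sigma|_S$ on a general hyperplane section $S$ of $\mathcal X$, which is a smooth surface. The span of the classes $\Sigma|_S$ in $\mathrm{NS}(S)\otimes\mathbb Q$ contains an ample class, namely that of the divisor of $q_0$. By the Hodge index theorem, the intersection form is non-degenerate on this span. So every divisor becomes orthogonal after subtracting a suitable $D'$.

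It remains to show that all indices of an orthogonal divisor $D$ vanish. Since $\mathcal W$ preserves orthogonality, it is enough to do this at $\eta$.

The sign changes of an even number of the coordinates $y_1,y_3,X_2,X_3$ fix $\eta$. They preserve $\alpha\beta$ in Lemma 2.1, and hence the rulings. Averaging over them does not change $\operatorname{ind}_\eta(D)$, so we may assume that $D$ is invariant under them.

A surface $\Sigma$ of family $0$ is preserved by the sign change of $X_2,y_1$, and one of family $1$ by that of $X_2,y_3$. In both cases the map acts on the quadric $\Sigma$ as a reflection, so it interchanges the two families of lines. Thus $D_\Sigma$ has bidegree $(d,d)$, and $d=0$ by orthogonality. This shows that

$$D_\Sigma=0\quad\text{for all $\Sigma$ in the families $0$ and $1$.}\tag{4}$$

Now fix the surface

$$\Sigma:\qquad y=(X_0,X_2,X_1,X_3),\qquad X_0^2=X_1^2+X_2^2+X_3^2.$$

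Its nodes form six pairs $N_{kl}=\Sigma\cap\{X_k=X_l=0\}$, and $\eta\in N_{23}$. Take $l_a=\hat\Sigma\cap E_a$ at all twelve nodes, and let $F_{kl}$ be the sum of the two indices of $D$ on $N_{kl}$.

*Four conics.* The conic $X_k=0$ of $\Sigma$ lies on a second surface of family $0$, obtained by changing the sign in front of $X_k$ in (3). Lemma 2.2 and (4) give $\sum_{l\ne k}F_{kl}=0$. We add these relations for $k=0,1$ and subtract those for $k=2,3$. The result is

$$F_{01}=F_{23}.$$

*Four lines.* For $\epsilon,\delta=\pm1$, the line $X_0=\epsilon X_1,\ X_2=\delta\mathrm iX_3$ of $\Sigma$ also lies on the surface

$$y=(\epsilon X_1,\ \delta\mathrm iX_3,\ \epsilon X_0,\ -\delta\mathrm iX_2)$$

of family $1$. These four lines join each point of $N_{01}$ to each point of $N_{23}$, and they contain no other nodes. By Lemma 2.2 and (4), the two indices on each line add up to zero. With $n=\operatorname{ind}_\eta(D)$ we get

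$$F_{01}=-2n,\qquad F_{23}=2n.$$

Hence $n=0$. $\square$

## 3. Projective resolutions

We need one general result on quotient singularities. It is [BKR], Theorem 1.2, in the form given in [FS1], Theorem 2.6, which allows reflections.

**3.1 Theorem.** *Let a finite group $G$ act on a smooth projective threefold $M$. Suppose that the regular locus of $M/G$ carries a holomorphic three-form without zeros. Then $M/G$ has a projective resolution to which this form extends without zeros or poles. One can take the component of $G\text{-}\mathrm{Hilb}(M)$ that contains the free orbits.*

*Proof of the Main Theorem.* By Lemma 1.1, condition 2) says that at each $a\notin\mathcal A$ some invariant divisor has non-zero index. By (1), this forces $a\in\mathcal B$.

2) $\Leftrightarrow$ 3). The sum of an orbit of basic surfaces is an invariant divisor. By Lemma 1.2, its index at $a$ is the difference of the two numbers compared in 3). So 3) implies 2).

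Conversely, let $D$ be invariant and take $D'$ as in Theorem 2.3. All indices of $D-D'$ vanish, and by (1) so do those of its translates. Therefore

$$\#G\cdot\operatorname{ind}_a(D)=\operatorname{ind}_a\Bigl(\sum_{g\in G}gD'\Bigr).$$

The divisor on the right is a linear combination of orbit sums. If the left side is not zero, one of these sums has non-zero index at $a$.

1) $\Rightarrow$ 2). Let $a\notin\mathcal A$. Name the rulings so that $\hat{\mathcal X}\to\tilde{\mathcal X}$ contracts $l_a'$. Then it maps $l_a$ isomorphically onto the exceptional curve $C_a$. If $A$ is a divisor on $\tilde{\mathcal X}$ with image $D$ in $\mathcal X$, its pull back to $\hat{\mathcal X}$ differs from $\hat D$ by exceptional divisors. Hence

$$A\cdot C_a=\operatorname{ind}_a(D).\tag{5}$$

Take for $A$ the sum of the $G$-translates of an ample divisor. Then $D$ is invariant and has positive index.

2) $\Rightarrow$ 1). A general integral combination $D$ of the finitely many divisors given by 2) is invariant and has non-zero index at every $a\notin\mathcal A$. Name the rulings at these nodes so that $\operatorname{ind}_a(D)>0$. Let $\tilde{\mathcal X}$ be the complex manifold obtained from $\hat{\mathcal X}$ by contracting the ruling of $l_a'$ for each $a\notin\mathcal A$. By (1), the group $G$ respects this choice. So $\tilde{\mathcal X}$ is admissible.

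Let $\tilde D$ be the strict transform of $D$ in $\tilde{\mathcal X}$, and put

$$L=\mathcal O\Bigl(\tilde D-m\sum_{a\in\mathcal A}E_a\Bigr).$$

This bundle is ample on each $C_a$ by (5). For large $m$ it is also ample on each $E_a$, $a\in\mathcal A$. These fibres are disjoint submanifolds, so $L$ has a hermitian metric whose curvature form $\theta$ is positive on their tangent spaces.

In suitable charts, the small resolution and the blow up of $z_1z_4=z_2z_3$ are

$$(s,t,u)\mapsto(s,t,us,ut),\qquad(s,u,v)\mapsto(s,su,sv,suv).\tag{6}$$

So the differential of $\tilde{\mathcal X}\to\mathbb P^7$ kills only vectors tangent to the exceptional fibres. The pull back $\varphi$ of the Fubini–Study form is therefore semipositive, and $\theta$ is positive on the non-zero vectors on which $\varphi$ vanishes. By compactness of the unit tangent bundle, $\theta+n\varphi$ is positive for large $n$. It is the curvature form of $L\otimes\mathcal O(n)$, so $\tilde{\mathcal X}$ is projective by Kodaira's embedding theorem.

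*The Calabi–Yau model.* Let $\tilde{\mathcal X}$ be projective and admissible. Near a node, $\omega$ is a unit times $dz_1\wedge dz_2\wedge dz_3/z_1$. In the second chart of (6) the latter form becomes $s\,ds\wedge du\wedge dv$. Hence the divisor of $\omega$ on $\tilde{\mathcal X}$ is $\sum_{a\in\mathcal A}E_a$.

The fixed points of $\tau$ on $\mathcal X$ are the nodes with $y_1=y_3=X_2=X_3=0$ or $y_0=y_2=X_0=X_1=0$. At each of them $\tau$ acts as $-1$ on the tangent cone. So for $a\in\mathcal A$ an involution of $G$ fixes $E_a$ pointwise.

The invariant form $\omega$ descends to a rational form on $\tilde{\mathcal X}/G$. Let $F\subset\tilde{\mathcal X}$ be a prime divisor with ramification index $e$, and let $k$ be the order of the descended form along the image of $F$. Then

$$e\,(k+1)=\operatorname{ord}_F(\omega)+1.$$

If $F$ is not exceptional, the right side is $1$. If $F=E_a$, the right side is $2$ and $e\ge2$. In both cases $k=0$. Thus Theorem 3.1 applies and gives a projective resolution $Z\to\tilde{\mathcal X}/G\to\mathcal X/G$ with trivial canonical bundle.

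Finally, $H^1(\tilde{\mathcal X},\mathcal O)=H^1(\mathcal X,\mathcal O)=0$, because nodes are rational singularities and $\mathcal X$ is a complete intersection. Holomorphic one-forms on $Z$ pull back injectively to $\tilde{\mathcal X}$. So the first Betti number of $Z$ vanishes. $\square$

## 4. An example

Let $G$ be generated by

$$\begin{aligned}
g:&\quad(-Y_2,\mathrm iY_3,\mathrm iY_0,Y_1,-\mathrm iX_3,-\mathrm iX_2,X_1,-X_0),\\
h:&\quad(\mathrm iY_1,Y_0,-\mathrm iY_3,Y_2,X_1,\mathrm iX_0,X_3,-\mathrm iX_2).
\end{aligned}$$

This is the freely acting group of order 16 in [FS3], Theorem 7.2. It leads to a Calabi–Yau manifold with $h^{11}=2$ and $h^{12}=0$, which is studied further in [Fr]. Its projectivity was found by computer. Here it follows from a parity count.

**4.1 Proposition.** *There is a $G$-invariant set of 16 basic surfaces such that every node lies on an odd number of them. Hence $\mathcal X/G$ has a projective Calabi–Yau resolution.*

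*Proof.* Write a basic surface as $(m;c_0,c_1,c_2,c_3)$, where $m$ is its family and the $c_j\in\{\pm1,\pm\mathrm i\}$ are its coefficients in (3). Substitution gives the following images.

$$\begin{array}{c|l|l}
m&\text{image under }g&\text{image under }h\\ \hline
0&(2;-c_2,-c_3,-\mathrm ic_0,\mathrm ic_1)&(3;-c_1,-\mathrm ic_0,-\mathrm ic_3,c_2)\\
1&(3;c_2,-c_3,\mathrm ic_0,\mathrm ic_1)&(2;\mathrm ic_1,c_0,c_3,-\mathrm ic_2)\\
2&(0;-\mathrm ic_2,\mathrm ic_3,-c_0,-c_1)&(1;c_1,\mathrm ic_0,-\mathrm ic_3,c_2)\\
3&(1;-\mathrm ic_2,-\mathrm ic_3,-c_0,c_1)&(0;\mathrm ic_1,c_0,-c_3,\mathrm ic_2)
\end{array}$$

Let $\mathcal S$ consist of the surfaces with $c_0c_1c_2c_3=1$ and

$$c_3=1\ \ (m=0),\qquad c_0=-1\ \ (m=1),\qquad c_1=-1\ \ (m=2),\qquad c_2=-\mathrm i\ \ (m=3).$$

The table shows that $\mathcal S$ is $G$-invariant. In family $m$, the prescribed coefficient stands in front of $X_{p(m)}$, where $p$ is the three-cycle $0\mapsto3\mapsto2\mapsto0$.

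A node $a$ lies on surfaces of exactly two families $m,m'$. In each of them the two signs in front of the $X_j$ that vanish at $a$ are free, and the other two are determined by $a$. So family $m$ contains exactly one member of $\mathcal S$ through $a$ if $X_{p(m)}(a)=0$. Otherwise it contains none or two. The same holds for $m'$.

By the definition of the $q_m$, the set of $j$ with $X_j(a)=0$ is $\{m,m'\}$ or its complement. A three-cycle maps every pair to a pair that has exactly one element in common with it. Hence exactly one of $X_{p(m)},X_{p(m')}$ vanishes at $a$, and $a$ lies on one or three members of $\mathcal S$. Some orbit in $\mathcal S$ therefore has an odd number of members through $a$, which gives condition 3). $\square$
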